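\documentclass[11pt]{amsart}
\usepackage{amssymb, enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dgCat}{\mathrm{dg}\mathcal{C}\mathrm{at}}

\begin{document}

\title[Gluing via triangular matrices]{Gluing semi-orthogonal decompositions via triangular matrices}
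\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 18G35, 18G80}
\keywords{Semi-orthogonal decompositions, dg-categories, homotopy limits}

\begin{abstract}
We give a short proof of the theorem of Scherotzke, Sibilla and Talpo that compatible preordered semi-orthogonal decompositions pass to homotopy limits of dg-categories. Once the acyclic Hom-complexes of a decomposition are replaced by zero, projection onto a factor is a strict dg-functor which commutes strictly with all transition functors. This removes the need to glue adjunctions or exact triangles.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the passage of semi-orthogonal decompositions (\emph{sod-s}) from a diagram of dg-categories to its homotopy limit. Scherotzke, Sibilla and Talpo \cite{SST} proved a general theorem of this kind for \emph{preordered} sod-s (\emph{psod-s}), and based on it their study of root stacks and Kummer flat K-theory. Our purpose is to give a more elementary proof of their theorem.

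\subsubsection*{\textbf{The gluing theorem}}
The factors of a psod are indexed by a preordered set, which may vary from one vertex of the diagram to another. A functor which respects the factors and their adjoints is called \emph{ordered}. The definitions are recalled in Section \ref{sec:psod}.

\begin{thmA}[{\cite[Theorem A]{SST}}; Theorem \ref{main} below]
Let $(\cC_i)_{i\in I}$ be a diagram of triangulated dg-categories with psod-s $\cC_i=\langle \cC_{i,z},\, z\in P_i\rangle$ and ordered transition functors. Suppose that $P=\varinjlim P_i$ is finite and directed, and write $\phi_i\colon P_i\to P$ for the canonical maps. Then $\cC=\varprojlim \cC_i$ has a psod of type $P$ with factors
$$
\cC_w\simeq \varprojlim_{i\in I}\ \bigoplus_{z\in\phi_i^{-1}(w)}\cC_{i,z}.
$$
\end{thmA}

The statement has to be read with two conventions which are tacit in the proof given in \cite{SST}. First, a factor $\cC_w$ may be zero. Second, the direct sums of adjoint functors over a fiber of $\phi_i$ are understood to be defined. This is automatic when the $P_i$ are finite, and we use it only for the admissibility of the factors. Examples \ref{exzero} and \ref{exinfinite} show that the statement is false if either convention is dropped.

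\subsubsection*{\textbf{Triangular matrices}}
The essential case is that of two factors, $\cC_i=\langle\cB_i,\cA_i\rangle$. The difficulty is one of coherence. The projections $\cC_i\to\cA_i$ commute with the transition functors only up to homotopy, and to take their limit one needs all the higher homotopies as well.

We avoid this by changing the model. Keep only the objects of $\cA_i$ and of $\cB_i$, and replace the acyclic complexes $\Hom(\cA_i,\cB_i)$ by zero. The result is a triangular matrix, with dg-functors
$$
\cC_i\ \longleftarrow\
\begin{pmatrix}\cA_i&\Hom(\cB_i,\cA_i)\\ 0&\cB_i\end{pmatrix}
\ \longrightarrow\
\begin{pmatrix}\cA_i&0\\ 0&0\end{pmatrix}.
$$
The first is a Morita equivalence, and the second is the projection. Both are strictly natural in $i$, so they pass to the limit. The rest of the proof takes place in ordinary triangulated categories.

\subsubsection*{\textbf{Earlier work}}
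Descent for sod-s has been studied by Elagin \cite{El} for comonads, by Bergh and Schn\"urer \cite{BS} for conservative functors, and by Antieau and Elmanto \cite{AE} for the fppf topology. For general limits, the two closest arguments are the following.
\begin{enumerate}[leftmargin=*]
\item The proof in \cite{SST} glues adjunctions. It does so through the Grothendieck construction and the relative adjunctions of \cite[Appendix D]{BH}. It also reduces general limits to products and fiber products, and computes in an explicit model of the latter.
\item For stable $\infty$-categories, the case of two factors (Proposition \ref{two} below) is due to Halpern-Leistner \cite[Lemma 4.6]{HL1}, \cite[Lemma 2.2.7]{HL2}. The proof in \cite{HL2}, which is the simplest earlier one that we know, glues exact triangles. It presents each $\cC_i$ as an $\infty$-category of arrows between the two factors. This needs a cone functor which is coherent in $i$, the fact that it gives an equivalence of $\infty$-categories, and the compatibility of arrow categories and cones with the limit.
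\end{enumerate}
Our proof needs none of these steps. All it shares with them is the standard description of Hom-s and of full subcategories in a limit. The only thing we glue is a functor, and it is given by a formula.

The triangular model of a single sod is classical, and so is the projection onto a diagonal entry: see Tabuada \cite{Ta2}, Kuznetsov and Lunts \cite{KL}, Orlov \cite{Or}, and Efimov \cite[Remark 5.12]{Ef}. Our contribution is the observation that its strict functoriality solves the coherence problem in Theorem A.

\subsection*{Conventions}
All dg-categories are linear over a fixed commutative ring $\kappa$, and no flatness is assumed. They are small with respect to some universe, so that large categories are covered by enlarging it.

\section{Preliminaries}

\subsection{Categories}
Let $\dgCat$ be the $\infty$-category obtained from dg-categories by inverting Morita equivalences \cite{Ta1}. Every object of $\dgCat$ is represented by a \emph{triangulated} dg-category, meaning a pretriangulated one with idempotent complete homotopy category. A morphism in $\dgCat$ between triangulated dg-categories induces an exact functor of homotopy categories. We write $\Hom(X,Y)$ for the Hom-complex and $\Hom^*(X,Y)$ for its cohomology.

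By a \emph{subcategory} of a triangulated dg-category we mean a full one which contains $0$ and is closed under equivalences, shifts and cones. It is \emph{thick} if it is also closed under direct summands, and it is then a triangulated dg-category. Angle brackets denote the subcategory generated by a family of objects. The right orthogonal $\cA^\perp$ consists of the $X$ with $\Hom^*(\cA,X)=0$, and ${}^\perp\cA$ is defined dually. We say that $\cC=\langle\cB,\cA\rangle$ is a \emph{sod} if $\cB\subseteq\cA^\perp$ and the two subcategories generate $\cC$. A subcategory is \emph{right} (\emph{left}) \emph{admissible} if its inclusion has a right (left) adjoint, and \emph{admissible} if it has both.

We use two classical facts about a triangulated dg-category $\cC$.
\begin{itemize}[leftmargin=3em]
\item[(M)] A dg-functor $\cT\to\cC$ which is a quasi-isomorphism on all Hom-complexes, and whose image generates $\cC$, is a Morita equivalence \cite[Lemma 4.2]{Ke}.
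\item[(S)] If $\cC=\langle\cB,\cA\rangle$ is a sod, then $\cA$ is right admissible, $\cB$ is left admissible, $\cB=\cA^\perp$ and $\cA={}^\perp\cB$. In particular $\cA$ and $\cB$ are thick. Conversely, a right admissible $\cA$ gives a sod $\langle\cA^\perp,\cA\rangle$, and a left admissible $\cB$ gives a sod $\langle\cB,{}^\perp\cB\rangle$ \cite[Lemma 3.1]{Bo}.
\end{itemize}
It does not matter whether adjoints are taken at the dg level or on homotopy categories. In both senses, $\cA$ is right admissible exactly when each dg-module $\Hom(-,X)|_{\cA}$ is quasi-isomorphic to a representable one.

\subsection{Limits}
A \emph{diagram} $\cC_\bullet$ is a functor from a small category $I$ to triangulated dg-categories. As in \cite[Section 2.1]{SST} we take it to be strict, which can be arranged by replacing the $\cC_i$ with equivalent dg-categories. \emph{Morphisms} of diagrams are taken in $\Fun(I,\dgCat)$. Thus a natural transformation made of Morita equivalences is invertible. A \emph{subdiagram} is a family of thick subcategories $\cA_i\subseteq\cC_i$ preserved by the transition functors.

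Let $\cC=\varprojlim\cC_i$ be the limit in $\dgCat$, and write $X_i\in\cC_i$ for the image of $X\in\cC$. We use two standard properties.
\begin{itemize}[leftmargin=3em]
\item[(L1)] Let $X,Y\in\cC$, and let $r_\bullet\colon\cC_\bullet\to\cD_\bullet$ be a morphism of diagrams. If every $r_i$ is bijective on $\Hom^*(X_i,Y_i)$, then $\varprojlim r_i$ is bijective on $\Hom^*(X,Y)$. In particular, taking $\cD_\bullet=0$, if all $\Hom^*(X_i,Y_i)$ vanish then so does $\Hom^*(X,Y)$.
\item[(L2)] The limit of a subdiagram $\cA_\bullet$ is the subcategory of those $X\in\cC$ with $X_i\in\cA_i$ for all $i$. In particular, $X\simeq0$ if and only if $X_i\simeq 0$ for all $i$.
\end{itemize}
We recall why they hold. The dg-nerve is right Quillen \cite[Proposition 1.3.1.20]{HA}, so it carries limits of triangulated dg-categories to limits of $\infty$-categories. Hence the spaces of objects and of arrows of $\cC$ are the limits of those of the $\cC_i$. Taking fibers gives $\Map(X,Y)\simeq\varprojlim\Map(X_i,Y_i)$, naturally in the diagram. Applied to all shifts of $Y$, this gives (L1) and the full faithfulness in (L2). The essential image in (L2) is as stated because the space of objects of $\cA_i$ is a union of components of that of $\cC_i$.

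\section{Preordered semi-orthogonal decompositions}\label{sec:psod}

We first recall the definitions of \cite[Section 3]{SST}. We then treat decompositions with two factors, and deduce Theorem A.

In a preordered set, $y<x$ means that $y\leq x$ and $y\neq x$. A map $\phi$ of preordered sets is \emph{order-reflecting} if $\phi(y)\leq\phi(x)$ implies $y\leq x$. A preordered set is \emph{directed} if it has an order-reflecting map to $\mathbb N$.

\begin{definition}
A \emph{psod of type $P$} of $\cC$ is a family of admissible subcategories $(\cC_x)_{x\in P}$ which generate\footnote{When $P$ is directed, as all our preorders will be, it makes no difference to allow direct summands here. Indeed, finitely many factors can be arranged in a semi-orthogonal sequence, so they generate an admissible, hence thick, subcategory \cite[Proposition 1.12]{BK}.} $\cC$ and satisfy $\cC_y\subseteq\cC_x^\perp$ whenever $y<x$. The right and left adjoints of $\cC_x\subseteq\cC$ are denoted $r_x$ and $l_x$.
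\end{definition}

Let $S\subseteq P$ be a fiber of an order-reflecting map. Then $y\leq x$ for all $x,y\in S$. So the corresponding factors are mutually orthogonal, and $\langle\cC_x,\,x\in S\rangle=\bigoplus_{x\in S}\cC_x$. The sums $\bigoplus_{x\in S}r_x$ and $\bigoplus_{x\in S}l_x$ are \emph{defined} if on each object only finitely many terms are non-zero. They are then the two adjoints of the inclusion of $\bigoplus_{x\in S}\cC_x$.

\begin{definition}
Let $\cC$ and $\cD$ have psod-s of types $P$ and $Q$. An \emph{ordered functor} is an exact functor $F\colon\cC\to\cD$ together with an order-reflecting map $\phi_F\colon Q\to P$ such that, for all $x\in P$:
\begin{itemize}[leftmargin=3em]
\item[(O1)] $F(\cC_x)\subseteq\bigoplus_{y\in\phi_F^{-1}(x)}\cD_y$;
\item[(O2)] the Beck--Chevalley maps give equivalences
$$
Fr_x\simeq\bigoplus_{y\in\phi_F^{-1}(x)}r_yF,\qquad Fl_x\simeq\bigoplus_{y\in\phi_F^{-1}(x)}l_yF.
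$$
\end{itemize}
\end{definition}

\subsection{Gluing two factors}
In this subsection $\cA_\bullet$ and $\cB_\bullet$ are subdiagrams of $\cC_\bullet$ such that $\cC_i=\langle\cB_i,\cA_i\rangle$ is a sod for every $i$. The three limits are denoted $\cA$, $\cB$ and $\cC$.

\begin{lemma}\label{retraction}
There is a morphism of diagrams $r_\bullet\colon\cC_\bullet\to\cA_\bullet$ such that $r_\bullet|_{\cA_\bullet}\simeq\id$ and $r_i(\cB_i)\simeq0$ for all $i$.
\end{lemma}

\begin{proof}
Let $\cT_i$ be the dg-category whose set of objects is the disjoint union of those of $\cA_i$ and $\cB_i$, with
$$
\Hom_{\cT_i}(X,Y)=
\begin{cases}
0&\text{if $X$ is in the copy of $\cA_i$ and $Y$ in that of $\cB_i$,}\\
\Hom_{\cC_i}(X,Y)&\text{otherwise,}
\end{cases}
$$
and with the composition of $\cC_i$. Let $\cA_i^+$ be $\cA_i$ with a new object $*$ adjoined, all Hom-complexes to and from $*$ being zero. Consider the strictly commutative diagram
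$$
\xymatrix{
&\cA_i\ar[dl]\ar[d]\ar[dr]^-{e_i}&\\
\cC_i&\cT_i\ar[l]^-{u_i}\ar[r]_-{p_i}&\cA_i^+.
}
$$
The arrows out of $\cA_i$ are the inclusions, and $u_i$ sends each object and morphism to itself. The functor $p_i$ is the identity on $\cA_i$ and sends all objects of $\cB_i$ to $*$. It respects composition because in $\cT_i$ every composite $A\to B\to A'$, with $A,A'\in\cA_i$ and $B\in\cB_i$, is zero.

The transition functors preserve $\cA_\bullet$ and $\cB_\bullet$, so they act on the $\cT_i$. They act on the $\cA_i^+$ by fixing $*$. All the arrows above are then strictly natural in $i$. The functor $e_i$ is a quasi-equivalence. The functor $u_i$ is a Morita equivalence by (M), since the complexes which we replaced by zero were acyclic. So we can set $r_\bullet=e_\bullet^{-1}p_\bullet u_\bullet^{-1}$. It restricts to the identity on $\cA_\bullet$ because the diagram commutes, and $r_i$ kills $\cB_i$ because $p_i$ does.
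\end{proof}

\begin{proposition}\label{two}
There is a sod $\cC=\langle\cB,\cA\rangle$.
\end{proposition}

\begin{proof}
For $A\in\cA_i$ and $X\in\cC_i$ consider the map
$$
r_i\colon\Hom^*_{\cC_i}(A,X)\longrightarrow\Hom^*_{\cA_i}(r_iA,r_iX)\cong\Hom^*_{\cA_i}(A,r_iX).
$$
It is bijective for $X\in\cA_i$, and both sides vanish for $X\in\cB_i$. By the five lemma it is bijective for all $X$. Thus $r_i$ is right adjoint to the inclusion of $\cA_i$.

Let $r=\varprojlim r_i\colon\cC\to\cA$, so that $r|_\cA\simeq\id$. By (L1) the map
$$
r\colon\Hom^*_{\cC}(A,X)\longrightarrow\Hom^*_{\cA}(rA,rX)\cong\Hom^*_{\cA}(A,rX)
$$
is bijective for all $A\in\cA$ and $X\in\cC$. Hence $r$ is right adjoint to the inclusion of $\cA$, and $\cC=\langle\cA^\perp,\cA\rangle$ by (S). Finally $\cA^\perp=\cB$, since (L2) and the equalities $\cA_i^\perp=\cB_i$ give
\[
rX\simeq0\iff r_iX_i\simeq0\ \text{ for all } i\iff X_i\in\cB_i\ \text{ for all } i\iff X\in\cB.\qedhere
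\]
\end{proof}

\subsection{Gluing psod-s}
Now let $\cC_\bullet$ be a diagram with psod-s $\cC_i=\langle\cC_{i,z},\,z\in P_i\rangle$ and with limit $\cC$. Suppose that the transition functor of each $f\colon i\to j$ is ordered by a map $\phi_f\colon P_j\to P_i$, functorially in $f$. Let $P$ be the colimit of the $P_i$ in preordered sets and order-reflecting maps. The canonical maps $\phi_i\colon P_i\to P$ are order-reflecting and satisfy $\phi_i\phi_f=\phi_j$. For $w\in P$ put
$$
\cD_{i,w}=\bigoplus_{z\in\phi_i^{-1}(w)}\cC_{i,z}\ \subseteq\ \cC_i.
$$

\begin{theorem}\label{main}
Suppose that $P$ is finite and directed. Then each $\cD_{\bullet,w}$ is a subdiagram of $\cC_\bullet$, and the subcategories $\cC_w=\varprojlim_i\cD_{i,w}$ of $\cC$ have the following properties.
\begin{enumerate}
\item If $v<w$ then $\cC_v\subseteq\cC_w^\perp$.
\item The $\cC_w$ generate $\cC$.
\item Each $\cC_w$ is admissible, it being understood that the sums $\bigoplus r_z$ and $\bigoplus l_z$ over the fibers $\phi_i^{-1}(w)$ are defined.
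\end{enumerate}
\end{theorem}

\begin{proof}
Since $\phi_i$ is order-reflecting, $\cD_{i,v}\subseteq\cD_{i,w}^\perp$ whenever $v<w$. List the elements $w_1,\dots,w_m$ of $P$ so that a given order-reflecting map to $\mathbb N$ is non-decreasing. Then $w_a<w_b$ for $a<b$. Setting $\cE_{i,k}=\langle\cD_{i,w_1},\dots,\cD_{i,w_k}\rangle$, we have $\cE_{i,0}=0$, $\cE_{i,m}=\cC_i$, and sod-s
\begin{equation}\label{steps}
\cE_{i,k}=\langle\cE_{i,k-1},\cD_{i,w_k}\rangle,\qquad 1\leq k\leq m.
\end{equation}
All these subcategories are thick, by (S) and descending induction on $k$. The transition functors preserve them, by (O1) and the identity $\phi_i\phi_f=\phi_j$. So they form subdiagrams, and by (L2) their limits are subcategories of $\cC$.

Property (1) now follows from (L1).

For (2), let $\cE_k=\varprojlim_i\cE_{i,k}$. Proposition \ref{two} applied to \eqref{steps} gives $\cE_k=\langle\cE_{k-1},\cC_{w_k}\rangle$. As $\cE_0=0$ and $\cE_m=\cC$, the $\cC_w$ generate $\cC$.

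For (3), the subcategory $\cD_{i,w}$ is admissible, so (S) gives sod-s
\begin{equation}\label{sides}
\cC_i=\langle\cD_{i,w}^\perp,\cD_{i,w}\rangle=\langle\cD_{i,w},{}^\perp\cD_{i,w}\rangle.
\end{equation}
Let $F$ be the transition functor of $f\colon i\to j$, and let $X\in\cD_{i,w}^\perp$. If $y\in P_j$ lies over $w$, then so does $z=\phi_f(y)$, and by (O2) the object $r_yFX$ is a summand of $Fr_zX\simeq0$. Hence $FX\in\cD_{j,w}^\perp$. Thus the right orthogonals form a subdiagram. So do the left orthogonals, by the same argument with $l$ in place of $r$. Applying Proposition \ref{two} to the two sod-s \eqref{sides}, and using (S), we find that $\cC_w$ is right and left admissible.
\end{proof}

This proves Theorem A.

\begin{remark}
The universal property of $P$ was not used: any compatible family of order-reflecting maps from the $P_i$ to a finite directed preorder will do. Also, condition (O2) was needed only for (3).
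\end{remark}

We end with two examples showing that the conventions stated after Theorem A cannot be avoided. In both, $\kappa$ is a field and $I$ consists of two parallel arrows. Note that a zero functor is ordered by any order-reflecting map.

\begin{example}\label{exzero}
Give $\Perf(\kappa)$ the psod with a single factor, and let the two arrows be the identity and the zero endofunctor. Then $P$ is a point and the limit is zero. So the requirement in \cite[Definition 3.1]{SST} that factors be non-zero does not pass to limits. To restore it, one deletes from $P$ the indices with $\cC_w=0$.
\end{example}

\begin{example}\label{exinfinite}
Consider the $\kappa$-linear category with objects $E$ and $G_n$ for $n\in\mathbb Z$, in which every endomorphism ring and every $\Hom(E,G_n)$ is $\kappa$, and all other Hom-s vanish. Let $\cD$ be its dg-category of perfect modules. All the spaces $\Hom^*(X,Y)$ in $\cD$ are finite-dimensional, so each of these exceptional objects generates an admissible subcategory. We obtain a psod of type $\{e\}\sqcup\mathbb Z$, where $e\leq n$ and $n\leq n'$ for all $n,n'\in\mathbb Z$.

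Let both arrows be the zero endofunctor of $\cD$. Order one by the identity, and the other by the map which fixes $e$ and sends $n$ to $n+1$. Then $P=\{e<w\}$ is finite and directed, the limit is $\cD$, and $\cC_w=\bigoplus_n\langle G_n\rangle$. The sum $\bigoplus_n l_n$ is not defined on $E$, and $\cC_w$ is not left admissible. Indeed, a left adjoint would send $E$ to an object of $\cC_w$ with a non-zero map to every $G_n$, whereas each object of $\cC_w$ involves only finitely many of them.
\end{example}

\end{document}
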